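\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[On the dimension of symplectic integrators]{On the dimension of symplectic integrators for noncanonical Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we address the problem of finding a symplectic integrator for Hamiltonian systems with a general symplectic form $\omega=d\theta$ on $\R^n$. We prove that there is none among the one-step methods which evaluate $\theta$ and its derivatives at a bounded number of points. The method may be implicit, and it may preserve a modified form computed in the same manner. More precisely, we find the least number of variables which a symplectic method of this kind must carry. It is $2n$ for a general $\theta$, it is $2r$ when $\theta$ has $r$ free components and the others vanish, and it is six for guiding center motion. If only $\omega$ can be evaluated, no number of variables is enough. The proof views the evaluation points as particles carrying jets. Interpolation reduces the problem to a single particle, and a curvature identity then bounds the dimension.
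\end{abstract}

\maketitle

\section{Introduction}

Many Hamiltonian systems do not come in canonical coordinates. They are given by a one-form $\theta$ and a function $H$ on $\R^n$, and their vector field $X$ is defined by
\begin{equation}\label{eq:ham}
i_X\omega=-dH,\qquad \omega=d\theta .
\end{equation}
A prominent example is the motion of the guiding center of a charged particle \cite{Li}. If the coefficients of $\omega$ are constant, the implicit midpoint rule preserves $\omega$. If they are not, no comparable general method is known. Darboux coordinates exist, but one finds them by solving differential equations. The construction of a symplectic one-step method which works directly with $\theta$ is a long-standing problem, and it motivates \cite{Kr,El,BHL}; see also \cite[\S VII.4]{HLW} and \cite{Ka}. The available methods either assume that $\theta$ has a special form or introduce additional variables. We will show that there is no third option, and we will count the variables.

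Our approach comes from the work of Jacobs, Ratiu, and Desbrun on particle methods for ideal fluids \cite{JRD}. They split a velocity field into an interpolant of its $k$-jets at finitely many particles and a residual which vanishes to order $k$ at those particles. They treat the interpolation as a connection, whose curvature couples the two parts. We apply the splitting to the one-form $\theta$, taking as particles the points at which an integrator evaluates it. The integrator does not see the residual. Therefore the jets at distinct particles can be varied independently, and every identity satisfied by the integrator must survive such variations.

\subsection{Organization and main contributions}
We call a computation \emph{finite} if it consists of a smooth system of equations, possibly implicit, in the derivatives of the data at a fixed number of points. A \emph{finite symplectic integrator of dimension $N$} is a finite, consistent map of $\R^N$ which preserves a finitely computed closed two-form approximating $\omega$. The formal definitions are in \S\ref{sec:prelim}. Our results are the following.
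\begin{enumerate}
\item A finite symplectic integrator yields a Darboux-type map which depends on the jet of the data at a single point (Theorem \ref{thm:reduction}).
\item If $\theta=\sum_{i\le r}\varphi_i\,dx^i$ with arbitrary functions $\varphi_i$, the least dimension of a finite symplectic integrator is $2r$. For guiding center motion in a general magnetic field it is six (Theorem \ref{thm:main}).
\item In particular, neither general noncanonical systems nor guiding center motion admit such an integrator on their own phase space (Corollary \ref{cor:onestep}). For exact preservation of $\omega$ this holds at each fixed step size, wherever the evaluation points lie (Theorem \ref{thm:fixed}).
\item If the method can evaluate $\omega$ but not $\theta$, or the magnetic field but not its potential, it cannot be symplectic in any dimension (Theorem \ref{thm:main}).
\end{enumerate}
No equivariance is assumed, and no bound is placed on the number of evaluations or the order of the derivatives, other than that they do not depend on the step size. In \S\ref{sec:reduction} we carry out the reduction to one particle. In \S\ref{sec:curvature} we derive the curvature identity and the lower bounds. In \S\ref{sec:integrators} we construct integrators which attain them.

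\subsection{Previous Work}
Discretizing the Lagrangian $\theta(\dot x)-H$ gives variational integrators for \eqref{eq:ham} \cite{RM,QG}. In general these are two-step methods. They act on $2n$ variables and can suffer from parasitic oscillations \cite{El}. Kraus \cite{Kr} combines them with projections, while Burby, Hirvijoki, and Leok \cite{BHL} control the additional variables by means of nearly periodic maps on the tangent bundle. Xiao and Qin \cite{XQ} approximate guiding center motion by a six-dimensional system.

The closest positive result is that of Ellison, Finn, Burby, Kraus, Qin, and Tang \cite{El}. They obtain one-step variational integrators when half of the components of $\theta$ vanish. To reach this form, or a canonical one, for a given magnetic field one first changes the gauge or the coordinates \cite{BE,ZL,AKK}. Theorem \ref{thm:main} shows that the hypothesis of \cite{El} cannot be relaxed by a single component, and that the doubling in \cite{RM,Kr,BHL} cannot be reduced.

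There are well known impossibility theorems for other structures. They concern symplectic methods which conserve energy \cite{GM}, and volume preservation by B-series \cite{CM,IQT} or aromatic Runge--Kutta methods \cite{LMMV}. We know of no earlier impossibility theorem or dimension bound for general finite methods applied to \eqref{eq:ham}. Two of our tools have classical precedents. Prescribing a vector field independently at distinct stages is familiar from the stability theory of Runge--Kutta methods \cite{HS}. The identities of \S\ref{sec:curvature} combine Moser's deformation argument \cite{Mo} with the exactness of the variational bicomplex \cite{An}.

\section{Preliminary Material}\label{sec:prelim}

We first describe the systems to be integrated and the methods which are allowed. All considerations are local. We write $j^k\varphi(y)$ for the list of partial derivatives of order at most $k$ of a map $\varphi$ at $y$, and nearness of maps refers to the $C^\infty$ topology.

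\subsection{Families of Hamiltonian Systems}
Let $n$ be even, let $2\le m\le n$, and let $\pi:\R^n\to\R^m$ be the projection onto the first $m$ coordinates. The \emph{data} are a smooth map $\varphi:\R^m\to\R^\nu$. A \emph{family} assigns to $\varphi$ a one-form $\theta[\varphi]$ and a function $H[\varphi]$ on $\R^n$, whose values at $x$ are smooth functions of $x$ and of a finite jet of $\varphi$ at $\pi x$. We define $\omega[\varphi]$ and $X[\varphi]$ by \eqref{eq:ham}. A pair $(\varphi_0,x_0)$ is \emph{regular} if $\omega[\varphi_0]$ is nondegenerate at $x_0$ and $\pi X[\varphi_0](x_0)\ne0$.

\begin{example}
For $n/2\le r\le n$, the family $\cP_r$ has $m=n$, $\nu=r$, and
\[
\theta[\varphi]=\varphi_1\,dx^1+\dots+\varphi_r\,dx^r .
\]
The Hamiltonian is a fixed smooth function $H$. The family $\cP_n$ contains every symplectic form, locally, and $\cP_{n/2}$ is the setting of \cite{El}. \quad$\lozenge$
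\end{example}

\begin{example}
The guiding center family $\cG$ has $x=(q,u)\in\R^3\times\R$ and $\pi x=q$. The data are a vector potential $\varphi=A:\R^3\to\R^3$ with $B=\curl A\neq0$. Setting $b=B/|B|$, we have
\[
\theta[A]=(A+ub)\cdot dq,\qquad H[A]=\tfrac12u^2+\mu|B|,
\]
where $\mu$ is a constant \cite{Li}. The $du$-component of \eqref{eq:ham} reads $b\cdot\dot q=u$. Hence a pair is regular whenever $\omega$ is nondegenerate and $u\ne0$. \quad$\lozenge$
\end{example}

\subsection{Finite Schemes}

\begin{definition}\label{def:scheme}
A \emph{finite scheme} with step size $h$ and input $z$ is a system
\begin{equation}\label{eq:scheme}
G\big(h,z,w,j^k\varphi(y_1),\dots,j^k\varphi(y_s)\big)=0
\end{equation}
with as many equations as there are components of the unknown $w$. Here $G$ is smooth, and the \emph{stages} $y_1,\dots,y_s\in\R^m$ and the \emph{output} are among the components of $w$. The scheme is \emph{based at} $(\varphi_0,z_0)$ if, for $h=0$, $z=z_0$, $\varphi=\varphi_0$, a solution $w_0$ is specified at which the total $w$-derivative of the left side of \eqref{eq:scheme} is invertible.
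\end{definition}

The implicit function theorem then defines the output for $(h,z,\varphi)$ near $(0,z_0,\varphi_0)$. Compositions of finite schemes, and their derivatives with respect to the input, are again finite schemes. The function $G$ is arbitrary. In particular, it may be tailored to $\varphi_0$, to $x_0$, and to the fixed Hamiltonian of $\cP_r$.

\begin{definition}\label{def:integrator}
A \emph{finite symplectic integrator of dimension $N$} at a regular pair $(\varphi_0,x_0)$ consists of three finite schemes. The first is a starting map $\sigma_h[\varphi]:\R^n\to\R^N$, based at $(\varphi_0,x_0)$. The other two are a step $\Phi_h[\varphi]:\R^N\to\R^N$ and a closed two-form $\Omega_h[\varphi]$ on $\R^N$, both based at $(\varphi_0,z_0)$, where $z_0=\sigma_0[\varphi_0](x_0)$. For all $\varphi$ near $\varphi_0$, and near the base points, we require the following.
\begin{itemize}
\item[(I1)] When $h=0$, the stages of $\sigma$ at $x$, and those of $\Phi$ and $\Omega$ at $\sigma_0(x)$, all equal $\pi x$.
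\item[(I2)] $\Phi_h(\sigma_h(x))=\sigma_h(x+hX(x))+O(h^2)$ and $\sigma_0^*\Omega_0=\omega$.
\item[(I3)] $\Phi_h^*\Omega_h=\Omega_h$.
\end{itemize}
\end{definition}

Condition (I1) says that the data are sampled near the current position, and (I2) is consistency. A one-step method on the original phase space has $N=n$ and $\sigma_h=\mathrm{id}$. It need not preserve $\omega$ itself. For example, $\Omega_h$ may be the form derived from a discrete Lagrangian, or the pull-back of $\omega$ by a finite change of variables. The definition also covers two-step methods, for which $\Phi_0$ is not the identity.

\begin{example}
In $\cP_n$ let $L_d(x,x')=\theta(y)\cdot(x'-x)-hH(y)$ with $y=(x+x')/2$. Define $\Phi_h(x,p)=(x',p')$ by $p=-\partial_xL_d$ and $p'=\partial_{x'}L_d$. At $h=0$ and $x'=x$ the mixed Hessian of $L_d$ is $\pm\omega/2$, so this is a finite scheme. Together with $\sigma_h(x)=(x,\theta(x))$ and $\Omega_h=\sum dp_i\wedge dx^i$, it is a finite symplectic integrator of dimension $2n$. \quad$\lozenge$
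\end{example}

\subsection{Jets and Darboux Operators}
Translate $x_0$ to the origin and write $\varphi=\varphi_0+\gamma$. For $1\le a\le\nu$ and a multi-index $\beta\in\mathbb{N}^m$, let the variable $\gamma_{a,\beta}$ stand for $\partial^\beta\gamma_a(\pi x)$. The ring
\[
\cR=\bigcup_{k\ge0}\R[[\,x,\ \gamma_{a,\beta}:|\beta|\le k\,]]
\]
is an integral domain. It carries the total derivatives
\[
D_i=\frac{\partial}{\partial x^i}+\sum_{a,\beta}\gamma_{a,\beta+e_i}\frac{\partial}{\partial\gamma_{a,\beta}}\quad(i\le m),
\qquad D_i=\frac{\partial}{\partial x^i}\quad(i>m).
\]
On forms in $dx^1,\dots,dx^n$ with coefficients in $\cR$ we put $d=\sum dx^i\wedge D_i$. Taylor expansion turns $\theta[\varphi_0+\gamma]$ and $\omega[\varphi_0+\gamma]$ into such forms.

\begin{definition}\label{def:darboux}
A \emph{Darboux operator of dimension $N$} at $(\varphi_0,x_0)$ is an element $Y\in\cR^N$ without constant term, together with a closed two-form $\Omega_*$ on $\R^N$ with formal power series coefficients, such that
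\begin{equation}\label{eq:darboux}
\Omega_*(Y)(D_iY,D_jY)=\omega_{ij}[\varphi_0+\gamma],\qquad 1\le i,j\le n .
\end{equation}
\end{definition}

We abbreviate \eqref{eq:darboux} to $Y^*\Omega_*=\omega[\varphi_0+\gamma]$. The form $\Omega_*$ does not depend on $\gamma$. Thus, for $N=n$, a Darboux operator is a formula for Darboux coordinates which involves no integration.

In the families $\cP_n$ and $\cG$ the data are a one-form on $\R^m$. We call a scheme or an operator \emph{gauge invariant} if it involves the jets of the data only through the jets of their exterior derivative, that is, through $\omega$ or $B$.

\section{Reduction to a Single Particle}\label{sec:reduction}

In this section we turn an integrator into a Darboux operator. The idea is to supply one set of data at the beginning of a numerical orbit and another at its end. The integrator is then forced to carry one symplectic form to the other.

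\subsection{Interpolation}
Let $\tau$ be a finite list of variables. The following lemma is a formal version of the higher order interpolation used in \cite{JRD}.

\begin{lem}\label{lem:interp}
Let $y_1,\dots,y_c\in\R[[\tau]]^m$ be distinct, and let $P$ be a polynomial with coefficients in $\R[[\tau]]$ in $c$ groups of $k$-jet variables. If
\[
P\big(j^k\gamma(y_1),\dots,j^k\gamma(y_c)\big)=0
\]
for every real polynomial map $\gamma:\R^m\to\R^\nu$, then $P=0$.
\end{lem}

\begin{proof}
Let $\mathbb{L}$ be the field of fractions of $\R[[\tau]]$. The $y_i$ are distinct points of $\mathbb{L}^m$. By the Chinese remainder theorem, there is a degree $D$ such that any $k$-jets over $\mathbb{L}$ at these points are attained by a polynomial map of degree at most $D$ with coefficients in $\mathbb{L}$. The displayed quantity is a polynomial over $\mathbb{L}$ in the coefficients of $\gamma$. It vanishes at all real values of these coefficients, and hence identically. So $P$ vanishes on all jets over $\mathbb{L}$.
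\end{proof}

A \emph{formal system} is a square system of power series equations
\[
G(\tau,w,J_1,\dots,J_s)=0,\qquad G(0)=0,\qquad \partial_wG(0)\ \text{invertible},
\]
where the $J_i$ are $k$-jet variables and the stages $y_1,\dots,y_s$ are among the components of $w$. Given polynomial maps $\gamma_1,\dots,\gamma_s$, we substitute
\[
J_i=\varepsilon\,j^k\gamma_i(y_i).
\]
There is then a unique solution $w$ with entries in $\R[[\tau,\varepsilon]]$ and without constant term. Let $w^0$ and $y_i^0$ be the values at $\varepsilon=0$, which do not depend on the $\gamma_i$. We call stages $i$ and $j$ \emph{coincident} if $y_i^0=y_j^0$ in $\R[[\tau]]^m$. By an \emph{expression} we mean a polynomial in the derivatives $\partial w/\partial\tau$ whose coefficients are power series in $\tau,w,J_1,\dots,J_s$.

\begin{prop}\label{prop:separation}
Suppose that an expression vanishes on the solution whenever $\gamma_1=\dots=\gamma_s$. Then it vanishes whenever $\gamma_i=\gamma_j$ for all coincident stages $i$ and $j$.
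\end{prop}

\begin{proof}
Write $w=\sum_p\varepsilon^pw^p$. For $p\ge1$, the coefficient of $\varepsilon^p$ in the system expresses $\partial_wG(\tau,w^0,0)\,w^p$ as a polynomial, with coefficients in $\R[[\tau]]$, in $w^1,\dots,w^{p-1}$ and finitely many derivatives $\partial^\beta\gamma_i(y_i^0)$. By induction, each $w^p$ is a polynomial over $\R[[\tau]]$ in finitely many of these derivatives, and the polynomial does not depend on the choice of the $\gamma_i$. By the chain rule the same is true of $\partial w^p/\partial\tau$. It is therefore true of the coefficient of $\varepsilon^p$ in any expression.

Now let $\gamma_i$ depend only on the coincidence class of $i$. That coefficient becomes a polynomial $P$ in one group of jet variables for each class, and the classes sit at distinct points. By hypothesis $P$ vanishes on the jets of every single map $\gamma$. Lemma \ref{lem:interp} gives $P=0$.
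\end{proof}

\subsection{From Integrators to Darboux Operators}

\begin{thm}\label{thm:reduction}
If a family has a finite symplectic integrator of dimension $N$ at a regular pair, then it has a Darboux operator of dimension $N$ at that pair. If the integrator is gauge invariant, so is the operator.
\end{thm}

\begin{proof}
Take $x_0=0$ and $z_0=0$. We proceed in three steps.

\emph{Step 1: separating the two ends of an orbit.} For an integer $M\geq1$, put $Z_0=\sigma_h(x)$ and $Z_M=\Phi_h^M(Z_0)$. Combine into one system the scheme for $\sigma_h$, the $M$ copies of the scheme for $\Phi_h$, and two copies of the scheme for $\Omega_h$, with inputs $Z_0$ and $Z_M$. Denote the outputs of the last two by $\Omega^{\rm in}$ and $\Omega^{\rm out}$. By (I2) we have $\Phi_0[\varphi_0](z_0)=z_0$. The combined system is block triangular, so it is a finite scheme based at $(\varphi_0,x_0)$. By (I3),
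\begin{equation}\label{eq:orbit}
(\partial_xZ_M)^{T}\,\Omega^{\rm out}\,\partial_xZ_M=(\partial_xZ_0)^{T}\,\Omega^{\rm in}\,\partial_xZ_0 .
\end{equation}

Call a stage \emph{initial} if it belongs to $\sigma_h$ or $\Omega^{\rm in}$, and \emph{final} if it belongs to $\Omega^{\rm out}$. Take $\varphi=\varphi_0$. By (I1), each initial stage has the form
\[
\pi x+h\,c_i(x)+O(h^2),
\]
with $c_i$ independent of $M$. Iterating (I2) gives $Z_M=\sigma_h(x+MhX(x))+O(h^2)$. Thus the final stages are the stages of $\Omega^{\rm in}$ with $x$ replaced by $x+MhX(x)$, up to $O(h^2)$. They have the form
\[
\pi x+h\,\big(M\pi X(x)+c_l(x)\big)+O(h^2).
\]
Since $\pi X(0)\ne0$, we can fix $M$ so large that $M\pi X(0)+c_l(0)\ne c_i(0)$ for all $i$ and $l$. Then no final stage has the same Taylor series in $(x,h)$ as an initial stage.

\emph{Step 2: changing the data at one end.} In the combined scheme replace each $j^k\varphi(y_i)$ by $j^k\varphi_0(y_i)+J_i$, and take Taylor series at the base point. We obtain a formal system with $\tau=(x,h)$. Applying \eqref{eq:orbit} to the data $\varphi_0+\varepsilon\gamma$ shows that it holds in this system whenever all the $\gamma_i$ are equal.

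Let $C$ be the set of stages which are coincident with an initial stage. By Step 1 it contains no final stage. By Proposition \ref{prop:separation}, equation \eqref{eq:orbit} still holds if we take $\gamma_i=\gamma$ for $i\in C$ and $\gamma_i=0$ for $i\notin C$. Now set $h=0$. The blocks for $Z_0$ and $\Omega^{\rm in}$ see only the data $\varphi_0+\varepsilon\gamma$. By (I2), the right side of \eqref{eq:orbit} is therefore $\omega[\varphi_0+\varepsilon\gamma]$. The block for $\Omega^{\rm out}$ sees only $\varphi_0$. Hence $\Omega^{\rm out}=\Omega_*(Z_M)$, where $\Omega_*$ is the Taylor series of $\Omega_0[\varphi_0]$. We have shown that
\begin{equation}\label{eq:many}
Z_M^*\,\Omega_*=\omega[\varphi_0+\varepsilon\gamma]
\end{equation}
for all polynomial maps $\gamma$.

\emph{Step 3: discarding all stages but one.} Keep $h=0$ and $J_i=0$ for $i\notin C$. Add a stage $y_0$, with equation $y_0=\pi x$, at which the right side of \eqref{eq:many} is evaluated; we increase $k$ if necessary. This is a formal system with $\tau=x$ and with stages indexed by $C\cup\{0\}$. Equation \eqref{eq:many} states that a certain expression vanishes when all the $\gamma_i$ equal $\gamma$.

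Let $C_0$ be the set of stages for which $y_i=\pi x$ in $\R[[x,\varepsilon]]^m$ for every such $\gamma$. For each $i\notin C_0$, some Taylor coefficient of $y_i-\pi x$ is a nonzero polynomial function of $\gamma$, on maps of sufficiently high degree. We can therefore choose one polynomial map $\gamma_*$ for which $y_i\ne\pi x$ for all $i\notin C_0$.

The solution is a power series in $x$ and the coefficients of $\varepsilon\gamma$. Hence \eqref{eq:many} and the identities $y_i=\pi x$, $i\in C_0$, remain valid when $\varepsilon\gamma$ is replaced by $t\gamma_*+\varepsilon\gamma$. Regard $t\gamma_*$ as part of the system, so that now $\tau=(x,t)$. By the choice of $\gamma_*$, the set $C_0$ is a coincidence class. Apply Proposition \ref{prop:separation} to all of these identities, with
\[
\gamma_i=\gamma-\gamma_*\quad(i\in C_0),\qquad \gamma_i=-\gamma_*\quad(i\notin C_0),
\]
and then set $\varepsilon=t$. The stages outside $C_0$ now see the unperturbed data. The stages in $C_0$ see the perturbation $t\gamma$, they are all located at $\pi x$, and $Z_M^*\Omega_*=\omega[\varphi_0+t\gamma]$.

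Finally, let $J$ be a $k$-jet variable. Solve the system with $J_i=J$ for $i\in C_0$ and $J_i=0$ otherwise, and denote the resulting value of $Z_M$ by $Y(x,J)\in\cR^N$. By uniqueness, the map found in the previous paragraph is $Y(x,t\,j^k\gamma(\pi x))$. So \eqref{eq:darboux} holds on the jets of $t\gamma$ for all polynomial $\gamma$. Applying Lemma \ref{lem:interp}, with $c=1$, to each power of $t$ shows that it holds in $\cR$. If the original schemes involve the jets only through those of the exterior derivative, then so does $Y$.
\end{proof}

\section{Curvature and the Lower Bounds}\label{sec:curvature}

We now study how a Darboux operator responds to variations of the data. Adjoin to $\cR$ the jet variables $g_{a,\beta}$ and $g'_{a,\beta}$ of two further maps, and extend the $D_i$ to them. The variation in the direction $g$ is the derivation
\[
\delta_g=\sum_{a,\beta}g_{a,\beta}\frac{\partial}{\partial\gamma_{a,\beta}} .
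\]
The derivations $D_1,\dots,D_n,\delta_g,\delta_{g'}$ commute. A \emph{linear operator} is a finite sum $S(g)=\sum c^{a,\beta}g_{a,\beta}$ with coefficients in $\cR$. If it has order $\rho$, its \emph{symbol} is $\sum_{|\beta|=\rho}c^{a,\beta}\xi^\beta v_a$, where $\xi\in\R^m$ and $v\in\R^\nu$. Bilinear operators are defined in the same way. We identify $\xi$ with the covector $\sum_{i\le m}\xi_i\,dx^i$.

Let $(Y,\Omega_*)$ be a Darboux operator, and write $\theta=\theta[\varphi_0+\gamma]$. Define
\[
L(g)=\sum_{i=1}^n\Omega_*(Y)(\delta_gY,D_iY)\,dx^i,\qquad
R(g,g')=\Omega_*(Y)(\delta_gY,\delta_{g'}Y).
\]
The first quantity records the part of $\delta_gY$ which is tangent to the image of $Y$. The second plays the role of a curvature.

\begin{prop}\label{prop:curvature}
There is a scalar linear operator $S$ such that
\begin{align}
L(g)&=\delta_g\theta+dS(g),\label{eq:L}\\
R(g,g')&=\delta_{g'}\big(S(g)\big)-\delta_g\big(S(g')\big).\label{eq:R}
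\end{align}
\end{prop}

\begin{proof}
For any two of our commuting derivations, put $\Xi(U,V)=\Omega_*(Y)(UY,VY)$. Since $\Omega_*$ is closed, the chain rule gives
\[
U\,\Xi(V,W)+V\,\Xi(W,U)+W\,\Xi(U,V)=0 .
\]
For $(U,V,W)=(\delta_g,D_i,D_j)$, this and \eqref{eq:darboux} give $dL(g)=\delta_g\omega=d(\delta_g\theta)$. Lemma \ref{lem:poincare}(i) of the appendix yields \eqref{eq:L}. For $(U,V,W)=(\delta_g,\delta_{g'},D_i)$ we obtain
\[
\delta_gL(g')-\delta_{g'}L(g)+dR(g,g')=0 .
\]
Substitute \eqref{eq:L}. The terms in $\theta$ cancel, so the two sides of \eqref{eq:R} have the same exterior derivative. By Lemma \ref{lem:poincare}(ii) they are equal.
\end{proof}

The point of \eqref{eq:R} is that each term on the right has order at most that of $S$ in one of its arguments, whereas \eqref{eq:L} involves one more derivative. This gap produces a large isotropic subspace.

\begin{thm}\label{thm:bound}
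A Darboux operator has dimension $N\ge2r$ for the family $\cP_r$, and dimension $N\ge6$ for the family $\cG$. For $\cP_n$ and $\cG$ there is no gauge invariant Darboux operator of any dimension.
\end{thm}

\begin{proof}
Let $\K$ be the field of fractions of $\cR$, and let the jet variables of $g$ and $g'$ take values in $\K$. Let $\rho$ be the order of $S$, with $\rho=-1$ if $S=0$. Consider the space
\[
\mathcal{W}=\{g:\ g_{a,\beta}=0\ \text{ for all }|\beta|\le\rho\}.
\]
The derivation $\delta_{g'}$ acts only on the coefficients of $S(g)$. By \eqref{eq:R}, therefore, $R$ vanishes on $\mathcal{W}\times\mathcal{W}$. In other words, $\mathcal{V}=\{\delta_gY:g\in\mathcal{W}\}\subset\K^N$ is isotropic for $\Omega_*(Y)$. The covector $L(g)$ depends only on the class of $\delta_gY$ modulo the kernel of $\Omega_*(Y)$. The image of $\mathcal{V}$ modulo this kernel is an isotropic subspace of a symplectic space of dimension at most $N$. Hence
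\begin{equation}\label{eq:count}
N\ge2\dim_\K L(\mathcal{W}).
\end{equation}

Suppose that $\rho\ge0$, and let $S_\rho(\xi,v)$ be the symbol of $S$. Define $g^{\xi,v}\in\mathcal{W}$ by $g^{\xi,v}_{a,\beta}=v_a\xi^\beta$ for $|\beta|=\rho+1$, all other entries being zero. Then
\begin{equation}\label{eq:symbol}
dS(g^{\xi,v})=S_\rho(\xi,v)\,\xi .
\end{equation}
A nonzero polynomial in $\xi$ is nonzero at the elements of some basis of $\R^m$. So the covectors \eqref{eq:symbol} span a space of dimension $m$.

For $\cP_r$ we have $\delta_g\theta=\sum_{a\le r}g_{a,0}\,dx^a$. If $S=0$, then $\dim L(\mathcal{W})=r$ by \eqref{eq:L}. If $\rho\ge0$, then $\delta_g\theta$ vanishes on $\mathcal{W}$, and \eqref{eq:symbol} gives $\dim L(\mathcal{W})=n\ge r$.

For $\cG$ we have
\[
\delta_g\theta=\Big(g+\frac{u}{|B|}\big(\curl g-(b\cdot\curl g)\,b\big)\Big)\cdot dq .
\]
If $S=0$, the jets of constant $g$ give $\dim L(\mathcal{W})\ge3$. If $\rho\ge1$, then $\delta_g\theta$ vanishes on $\mathcal{W}$ and \eqref{eq:symbol} gives the same bound. If $\rho=0$, take $g=g^{\xi,\xi}$. Its value and its curl vanish, so $L(g)=S_0(\xi)\,\xi$, where $S_0$ is a nonzero linear form. These covectors again span three dimensions. In all cases \eqref{eq:count} gives the stated inequality.

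Finally, suppose that $Y$ is gauge invariant, and take $g=d\chi$ for a scalar function $\chi$ on $\R^m$. Then $\delta_gY=0$, and $\delta_g\theta=d\chi$ in both families. Equation \eqref{eq:L} becomes $d\big(\chi+S(d\chi)\big)=0$. By Lemma \ref{lem:poincare}(ii), the operator $\chi\mapsto\chi+S(d\chi)$ is zero. This is impossible, since its undifferentiated term is $\chi$.
\end{proof}

\section{Symplectic Integrators}\label{sec:integrators}

\subsection{The Least Dimension}
To attain the lower bounds we embed the system in a cotangent bundle and extend the Hamiltonian, in the manner of Dirac's theory of constraints \cite{Di}. We use the fact that the $s$-stage Gauss collocation method has order $2s$ and is symplectic for canonical Hamiltonian systems \cite[\S II.1.3 and \S VI.4]{HLW}.

\begin{prop}\label{prop:upper}
Let $e=r$ for $\cP_r$ and $e=3$ for $\cG$. At every regular pair, and for every $s\ge1$, there is a finite symplectic integrator of dimension $2e$ such that $\sigma_h=\sigma$ is independent of $h$ and
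\[
\Phi_h\circ\sigma=\sigma\circ\mathrm{Fl}^X_h+O(h^{2s+1}),
\]
where $\mathrm{Fl}^X$ is the flow of $X$.
\end{prop}

\begin{proof}
In both families $\theta=\sum_{i\le e}\theta_i\,dx^i$. Give $\R^{2e}$ the constant form $\Omega=\sum dp_i\wedge dq^i$, and put
\[
\sigma(x)=\big(x^1,\dots,x^e,\theta_1(x),\dots,\theta_e(x)\big).
\]
Then $\sigma^*\Omega=\omega$. For $z$ near $\sigma(x_0)$, define $\hat x(z)$ by
\begin{equation}\label{eq:projection}
\Omega\big(z-\sigma(\hat x),\,\partial_i\sigma(\hat x)\big)=0,\qquad 1\le i\le n .
\end{equation}
At $z=\sigma(\hat x)$, the derivative of these equations with respect to $\hat x$ is the invertible matrix $\pm\omega$. Thus $\hat x$ is a finite scheme and $\hat x\circ\sigma=\mathrm{id}$. Along the image of $\sigma$, the derivative of $\hat x$ annihilates the $\Omega$-orthogonal complement of the tangent space.

Let $K=H\circ\hat x$. We claim that $i_{\sigma_*X}\Omega=-dK$ along the image of $\sigma$. On tangent vectors this is \eqref{eq:ham}, and on the orthogonal complement both sides vanish. So the Hamiltonian flow of $K$ preserves the image of $\sigma$ and restricts to the flow of $X$.

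Let $\Phi_h$ be the $s$-stage Gauss method for $K$. By implicit differentiation of \eqref{eq:projection}, the gradient of $K$ at a collocation point $z_j$ is a smooth function of $z_j$, $\hat x(z_j)$, and a finite jet of $\varphi$ at $\pi\hat x(z_j)$. Hence $\Phi_h$ is a finite scheme. When $h=0$ and the input is $\sigma(x)$, its stages equal $\pi x$. It preserves $\Omega$ and has order $2s$, which gives (I2), (I3), and the error estimate.
\end{proof}

In $\cP_r$ this method uses $H$ only through its first derivatives at finitely many points, so one formula serves for all Hamiltonians. We can now state the main result.

\begin{thm}\label{thm:main}
At every regular pair the following hold.
\begin{itemize}
\item[\rm(i)] The least dimension of a finite symplectic integrator for $\cP_r$ is $2r$. In particular, it is $2n$ for general noncanonical systems on $\R^n$.
\item[\rm(ii)] The least dimension of a finite symplectic integrator for guiding center motion is six.
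\item[\rm(iii)] These dimensions are attained by integrators of arbitrarily high order.
\item[\rm(iv)] Neither $\cP_n$ nor $\cG$ has a gauge invariant finite symplectic integrator of any dimension.
\end{itemize}
\end{thm}

\begin{proof}
The lower bounds and (iv) follow from Theorems \ref{thm:reduction} and \ref{thm:bound}. The upper bounds and (iii) are Proposition \ref{prop:upper}.
\end{proof}

\begin{cor}\label{cor:onestep}
The family $\cP_r$ has a finite symplectic integrator on its own phase space, that is, with $N=n$ and $\sigma_h=\mathrm{id}$, if and only if $r=n/2$. The guiding center family has none.
\end{cor}

\begin{proof}
Nonexistence follows from Theorem \ref{thm:main}. If $r=n/2$, the map $\sigma$ of Proposition \ref{prop:upper} is a local diffeomorphism whose inverse is the finite scheme $\hat x$. Then $\hat x\circ\Phi_h\circ\sigma$ is a finite scheme which preserves $\omega$.
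\end{proof}

The jets of the Poisson matrix $\omega^{-1}$ are functions of the jets of $\omega$. Part (iv) of Theorem \ref{thm:main} therefore also excludes a general finite Poisson integrator which takes the structure matrix as its data, already in dimension two.

\begin{remark}\label{rmk:formal}
It matters that $\Omega_h$ is finite, and not merely a formal series in $h$. For $n=2$, consider a method which projects each step onto the level set of $H$. Its modified vector field has $H$ as a first integral. Away from critical points it therefore equals $\lambda_hX$ for a formal series $\lambda_h=1+O(h)$, and it formally preserves $\omega/\lambda_h$. Our results do not exclude formal preservation of this kind. \quad$\lozenge$
\end{remark}

\subsection{Methods with a Fixed Step}
Definition \ref{def:integrator} requires the formulas to be smooth at $h=0$, which may exclude divided differences. It also excludes stages at distant quadrature nodes. If $\omega$ itself is to be preserved, both restrictions can be dropped.

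\begin{thm}\label{thm:fixed}
Consider $\cP_r$ with $r>n/2$, or $\cG$. Let $\Phi[\varphi]:\R^n\to\R^n$ be the output of a system \eqref{eq:scheme} at one fixed value of $h$, defined near a solution at $(\varphi_0,x_0)$ where the total $w$-derivative is invertible. The stages may lie anywhere. If $\pi\Phi[\varphi_0](x_0)\ne\pi x_0$, then every neighborhood of $(\varphi_0,x_0)$ contains a pair $(\varphi,x)$ such that $\Phi[\varphi]^*\omega[\varphi]\ne\omega[\varphi]$ at $x$.
\end{thm}

\begin{proof}
Suppose that equality holds on a neighborhood of $(\varphi_0,x_0)$, which we shrink so that $\pi\Phi[\varphi](x)\ne\pi x$ throughout. In it, the sets $E_i=\{(\varphi,x):y_i=\pi x\}$ are closed, so their boundaries are closed and nowhere dense. Choose $(\varphi_1,x_1)$ outside these finitely many boundaries. Each stage then either equals $\pi x$ for all pairs near $(\varphi_1,x_1)$, or stays away from $\pi x_1$.

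Let $U$ be a small ball about $\pi x_1$ whose closure avoids $\pi\Phi[\varphi_1](x_1)$ and the stages of the second kind. For small $\gamma$ supported in $U$ and $x$ near $x_1$, the system involves $\gamma$ only through $j^k\gamma(\pi x)$. The implicit function theorem gives a smooth map $Y$ with
\[
\Phi[\varphi_1+\gamma](x)=Y\big(x,j^k\gamma(\pi x)\big).
\]
At this image point the form $\omega$ is unperturbed. Hence $Y^*\omega[\varphi_1]=\omega[\varphi_1+\gamma]$. All small jets at $\pi x$ are attained by such $\gamma$. After a translation of the target, the Taylor series of $Y$ is thus a Darboux operator of dimension $n$ at $(\varphi_1,x_1)$. This contradicts Theorem \ref{thm:bound}, whose proof does not use regularity of the pair.
\end{proof}

\section{Conclusions}

A symplectic integrator for a class of noncanonical systems contains a formula for straightening their symplectic forms. We extracted this formula by treating the stages as particles with independent jets, and we bounded its dimension by a curvature identity. As a result, a symplectic method for general noncanonical systems must either double the number of variables or go beyond finite evaluation, for instance by using exact integrals or precomputed coordinates. For guiding center motion, the minimum is the dimension of the phase space of the original charged particle.

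Some questions remain open:
\begin{itemize}
\item Is there a finite one-step method for $\cP_n$, $n\ge4$, which preserves a formal modified form as in Remark \ref{rmk:formal}?
\item Proposition \ref{prop:upper} gives no long-time control of the additional variables. Can the stabilization of \cite{BHL} be achieved in dimension $2r$ for every $\cP_r$?
\item How do the bounds change when the data obey a differential equation, as vacuum magnetic fields do? Lemma \ref{lem:interp} would then have to be replaced by interpolation with solutions of that equation.
\end{itemize}

\appendix

\section{A Poincar\'e lemma for linear operators}

The following is a special case of the exactness of the variational bicomplex \cite{An}. We include the proof because our data need not depend on all of the coordinates. Recall that $m\ge2$.

\begin{lem}\label{lem:poincare}
{\rm(i)} If $F(g)=\sum_{i\le n}F_i(g)\,dx^i$ is a one-form of linear operators and $dF=0$, then $F=dS$ for a scalar linear operator $S$.

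{\rm(ii)} If $T$ is a scalar linear or bilinear operator and $dT=0$, then $T=0$.
\end{lem}

\begin{proof}
(i) Let $k$ be the order of $F$, and let $f_i(\xi,v)$ be the symbol of order $k$ of $F_i$. Put $\xi_i=0$ for $i>m$. The terms of order $k+1$ in $dF=0$ give $\xi_if_j=\xi_jf_i$ for all $i,j$. Taking $(i,j)=(1,2)$ shows that $f_1=\xi_1\hat s$, where $\hat s$ is a polynomial of degree $k-1$ in $\xi$, and $\hat s=0$ if $k=0$. Taking $i=1$ then gives $f_j=\xi_j\hat s$ for every $j$. Let $S'$ be an operator with symbol $\hat s$. Then $F-dS'$ is closed and has order less than $k$, and we conclude by induction.

(ii) Passing from $T$ to $D_1T$ multiplies the symbol of highest total order by $\xi_1$ in the linear case, and by $\xi_1+\xi_1'$ in the bilinear case. So $T\ne0$ implies $D_1T\ne0$.
\end{proof}

\end{document}
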